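\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Div}{div}

\title{On the Dimension of Anomalous Dissipation: a Proof by Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rosa, Drivas and Inversi proved that the non-negative dissipation measure of
an $L^q_tL^r_x$ Euler solution is absolutely continuous with respect to an
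anisotropic Hausdorff measure, both in the interior and up to the boundary. We
give a simpler proof of the full statement. After a dilation which preserves
the norm of the solution, the only estimate needed is the inclusion
$L^q_tL^r_x\subset L^3$ on one fixed cylinder. Boundary dissipation becomes
interior dissipation upon extension by zero. The same argument gives their
result for suitable Leray--Hopf solutions of Navier--Stokes.
\end{abstract}

\maketitle
\noindent\textbf{MSC (2020):} 35Q31 - 35Q30 - 76F02 - 28A78.

\section{Introduction}

Throughout, $d\geq2$ and $\Omega$ is a domain in $\R^d$ or the torus $\T^d$. The
velocity $u$ and the pressure $p$ of an incompressible fluid of viscosity
$\nu\geq 0$ obey
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u+\Div(u\otimes u)+\nabla p=\nu\Delta u\\
\Div u=0
\end{array}\right.
\qquad\text{in }\Omega\times(0,T).
\end{equation}
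This is the Navier--Stokes system if $\nu>0$ and the Euler system if $\nu=0$.
In the picture of turbulence due to Kolmogorov \cite{K41} and Onsager
\cite{O49}, energy continues to be lost as $\nu\to0$. Duchon and Robert
\cite{DR00} located this loss in space and time by attaching to a weak Euler
solution the distribution
\[
\eps[u]:=-\partial_t\frac{|u|^2}{2}-\Div\left(\left(\frac{|u|^2}{2}+p\right)u\right),
\]
which is a non-negative measure for strong $L^3$ limits of suitable
Navier--Stokes solutions. Measurements such as those of Meneveau and
Sreenivasan \cite{MS91} point to a dissipation carried by a fractal set, so one
would like to know how thin that set can be.

De Rosa, Drivas and Inversi \cite{DDI} bounded its dimension from below in terms
of the integrability of the solution. The purpose of this note is to obtain
their theorem from the scaling symmetry of the energy balance.

\subsection{Incompressible Euler}
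We first recall the two notions of dissipation considered in \cite{DDI}. Both
are expressed by the identity
\begin{equation}\label{balance}
\int\varphi\,\rmd\mu=\int_0^T\int_\Omega\left[\frac{|u|^2}{2}\partial_t\varphi
+\left(\frac{|u|^2}{2}+p\right)u\cdot\nabla\varphi\right]\rmd x\,\rmd t .
\end{equation}

\begin{definition}[Interior and boundary dissipation]\label{d:diss}
Let $(u,p)\in L^3_\loc\times L^{3/2}_\loc$ be a weak Euler solution. A
non-negative Radon measure $\mu$ on $\Omega\times(0,T)$ is its \emph{interior
dissipation} $\eps[u]$ if \eqref{balance} holds for all
$\varphi\in C^1_c(\Omega\times(0,T))$. For $\Omega\subset\R^d$ bounded and
$(u,p)\in L^3\times L^{3/2}$, a non-negative Radon measure $\mu$ on
$\overline\Omega\times(0,T]$ is its \emph{boundary extendable dissipation}
$\overline\eps[u]$ if \eqref{balance} holds for all
$\varphi\in C^1_c(\overline\Omega\times(0,T])$.
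\end{definition}

Let $\cH^s_\alpha$ be the Hausdorff measure built on cylinders of radius
$\delta$ and duration $2\delta^\alpha$ (see Section \ref{s:tools}). The
following is \cite[Theorem 1.2]{DDI}. We always read $1/\infty$ as $0$.

\begin{theorem}[Incompressible Euler]\label{t:euler}
Let $3\leq q,r\leq\infty$, set
\begin{equation}\label{exponents}
\alpha=\frac{1+d/r}{1-1/q},\qquad
s=d+2-2\alpha=d\left(1-\frac2r\right)-\frac{2}{q-1}\left(1+\frac dr\right),
\end{equation}
and suppose that $s\geq0$. Let $(u,p)$ be a weak Euler solution and let $\mu$ be
either
\begin{itemize}
\item[(a)] its interior dissipation $\eps[u]$, with
$u\in L^q_\loc(0,T;L^r_\loc(\Omega))$ and
$p\in L^{q/2}_\loc(0,T;L^{r/2}_\loc(\Omega))$; or
\item[(b)] its boundary extendable dissipation $\overline\eps[u]$, with $\Omega$
bounded, $u\in L^q(0,T;L^r(\Omega))$ and $p\in L^{q/2}(0,T;L^{r/2}(\Omega))$.
\end{itemize}
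Then $\mu\ll\cH^s_\alpha$. If $\mu\neq0$ is concentrated on a set $S$, then
$\dim_{\cH_\alpha}S\geq s$.
\end{theorem}

Let us compare the two proofs. In \cite{DDI} the balance is tested with cutoffs
at scale $\delta$, for an arbitrary $\alpha$. The energy, transport and pressure
terms are each bounded by a separate chain of H\"older inequalities in space and
in time. This produces a minimum of two exponents, which is then optimized in
$\alpha$, and a covering lemma concludes. For (b) the argument is to be run again
on truncated cylinders.

We keep the elementary outer scheme, namely to bound the mass of a cylinder and
then sum over a cover. The estimates and the optimization are removed. Under
the Euler dilation all the terms of \eqref{balance} acquire the same factor
$\delta^{d+2-2\alpha}$, and the norm of the solution does not change. It is
therefore enough that the integrand be bounded in $L^1$ at unit scale. The two
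exponents are read off in this way: $\alpha$ makes the norm invariant, and
$\delta^s=\delta^d(\delta/\delta^\alpha)^2$ is the kinetic energy of a ball of
radius $\delta$ moving at speed $\delta/\delta^\alpha$. Velocity and pressure
enter through a single scalar function. The boundary and the infinite values of
$q,r$ need no separate estimate.

The ingredients are not new. The dilation and the exponents \eqref{exponents}
appear in the work of Leslie and Shvydkoy \cite[Section 3]{LS}, who used
scale-invariant quantities to study the energy at a first blowup time. The
invariance of the norm is also noted, after the proof, in
\cite[Remark 3.3]{DDI}. Reduction to a unit cylinder is routine in partial
regularity theory \cite{CKN}, and the covering step is the mass distribution
principle \cite{Mat}. Our contribution is the observation that this invariance
can replace all the computations in the proof of Theorem \ref{t:euler}. For
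isotropic results on fields with measure divergence see \v{S}ilhav\'y
\cite{S05}; the statement on general conservation laws in \cite{DDI} is an
application of his theorem and is not revisited here. Solutions with Besov
regularity are treated in \cite{DDII}, and \cite{D26} is a recent survey.

\subsection{Suitable Leray--Hopf solutions of Navier--Stokes}
For $\nu>0$, the defect $D[u]$ of a Leray--Hopf solution with
$(u,p)\in L^3_\loc\times L^{3/2}_\loc$ is defined by
\begin{equation}\label{nsbalance}
D[u]+\nu|\nabla u|^2=-(\partial_t-\nu\Delta)\frac{|u|^2}{2}
-\Div\left(\left(\frac{|u|^2}{2}+p\right)u\right),
\end{equation}
and the solution is suitable if $D[u]\geq0$. Adding one term to the Euler proof
gives \cite[Theorem 1.10]{DDI}, which concerns the parabolic measure
$\mathcal P^s=\cH^s_2$.

\begin{theorem}[Leray--Hopf solutions]\label{t:ns}
Let $3\leq q,r\leq\infty$ satisfy $\frac dr+\frac2q\geq1$ and
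$s:=d+1-3\left(\frac dr+\frac2q\right)\geq0$. For a suitable Leray--Hopf solution
with $u\in L^q_\loc(0,T;L^r_\loc(\Omega))$ and
$p\in L^{q/2}_\loc(0,T;L^{r/2}_\loc(\Omega))$ we have $D[u]\ll\mathcal P^s$. If
$D[u]\neq0$ is concentrated on a set $S$, then $\dim_{\mathcal P}S\geq s$.
\end{theorem}

\section{Measure theoretic notation}\label{s:tools}

Only definitions are needed. Given $\alpha>0$, we write
\[
\cC_\delta(x,t)=B_\delta(x)\times(t-\delta^\alpha,t+\delta^\alpha),
\qquad \cC_\delta=\cC_\delta(0,0).
\]

\begin{definition}[Anisotropic Hausdorff measure and dimension]
For $s\geq0$ and $A\subset\R^d\times\R$, set
\[
\cH^s_\alpha(A)=\sup_{\eta>0}\,\inf\Big\{\sum_i\delta_i^s\ :\
A\subset\bigcup_i\cC_{\delta_i}(x_i,t_i),\ \delta_i\leq\eta\Big\},
\]
the covers being at most countable, and
$\dim_{\cH_\alpha}A=\inf\{s\geq0:\cH^s_\alpha(A)=0\}$.
\end{definition}

Sets are taken to be Borel, and $\mu\ll\cH^s_\alpha$ means that $\mu$ vanishes on
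those with $\cH^s_\alpha(A)=0$. The norm $\|f\|_{L^qL^r(E)}$ is that of
$f\mathbf 1_E$ in $L^q(\R;L^r(\R^d))$. All conclusions are local, so functions
and measures on $\T^d$ are regarded as periodic ones on $\R^d$.

\section{Dissipation regularity for Euler by scaling}\label{s:euler}

Theorem \ref{t:euler} is a case of the next statement, in which neither the
equation nor a boundary appears. Here and below $G=U\times I$, with
$U\subset\R^d$ open and $I$ an open interval.

\begin{theorem}\label{t:general}
Let $q,r,\alpha,s$ be as in Theorem \ref{t:euler}. Suppose that
$0\leq w\in L^q_\loc(I;L^r_\loc(U))$ and that a non-negative Radon measure $\mu$
on $G$ satisfies
\begin{equation}\label{ineq}
\int\varphi\,\rmd\mu\leq\int_G\left(w^2|\partial_t\varphi|+w^3|\nabla\varphi|\right)
\rmd x\,\rmd t\qquad\forall\,0\leq\varphi\in C^\infty_c(G).
\end{equation}
Then $\mu\ll\cH^s_\alpha$.
\end{theorem}

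\begin{proof}[Proof of Theorem \ref{t:euler}]
Put $w=(|u|^2+|p|)^{1/2}$, so that \eqref{balance} implies \eqref{ineq}. In case
(a), apply Theorem \ref{t:general} on $G=\Omega\times(0,T)$. In case (b), extend
$w$ and $\mu$ by zero and apply it on $G=\R^d\times(0,\infty)$. This is allowed
because every $\varphi\in C^\infty_c(G)$ restricts to an element of
$C^1_c(\overline\Omega\times(0,T])$. Finally, if $\mu(S)>0$ then
$\cH^\sigma_\alpha(S)\geq\cH^s_\alpha(S)>0$ for all $0\leq\sigma\leq s$, that is
$\dim_{\cH_\alpha}S\geq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Fix $\phi\in C^\infty_c(\cC_2;[0,1])$ equal to $1$ on $\cC_1$. Let $K$ be compact,
let $G'$ be open with $K\subset G'\Subset G$, and let $M=\|w\|_{L^qL^r(G')}$.
Every sufficiently small cylinder $\cC_\delta(x_0,t_0)$ meeting $K$ has
$\cC_{2\delta}(x_0,t_0)\subset G'$. For such a cylinder, define
\[
W(y,\tau)=\delta^{\alpha-1}w(x_0+\delta y,t_0+\delta^\alpha\tau),
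\qquad (y,\tau)\in\cC_2 .
\]
Since $q,r\geq3$, and $\alpha-1-\frac dr-\frac\alpha q=0$ by \eqref{exponents},
\begin{equation}\label{invariance}
\|W\|_{L^3(\cC_2)}\leq C\|W\|_{L^qL^r(\cC_2)}
=C\delta^{\alpha-1-\frac dr-\frac\alpha q}\|w\|_{L^qL^r(\cC_{2\delta}(x_0,t_0))}
\leq CM .
\end{equation}
Take $\varphi(x,t)=\phi\left(\frac{x-x_0}{\delta},\frac{t-t_0}{\delta^\alpha}\right)$
in \eqref{ineq} and pass to the variables $(y,\tau)$. Both terms of the integrand
carry the factor $\delta^{2-3\alpha}$, and the Jacobian is $\delta^{d+\alpha}$.
The product of the two is $\delta^s$, hence
\begin{equation}\label{cylinder}
\mu(\cC_\delta(x_0,t_0))\leq\delta^s\int_{\cC_2}
\left(W^2|\partial_\tau\phi|+W^3|\nabla\phi|\right)\rmd y\,\rmd\tau
\leq C(M^2+M^3)\,\delta^s,
\end{equation}
where $C$ depends only on $d,q,r,\phi$. Given $A\subset G$ with
$\cH^s_\alpha(A)=0$, cover it by small cylinders with $\sum_i\delta_i^s$
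arbitrarily small, and sum \eqref{cylinder} over those meeting $K$. This gives
$\mu(A\cap K)=0$ for every compact $K\subset G$, and so $\mu(A)=0$.
\end{proof}

The proof of Theorem \ref{t:euler} is complete, and \eqref{cylinder} also recovers
the uniform density bound of \cite{DDI}. The two remarks below, which are not
used elsewhere, relax its hypotheses.

\begin{remark}[Signed dissipation]
Theorem \ref{t:euler} holds for $|\mu|$ when $\mu$ is a signed Radon measure
satisfying \eqref{balance}. To see this we glue cutoffs, as is done in
\cite[Section 2.2]{DDI} and \cite{DDII}. Let $K$ be compact with
$\cH^s_\alpha(K)=0$. For large $n$, cover $K$ by finitely many cylinders meeting
it, with $\delta_i\leq1/n$ and $\sum_i\delta_i^s\leq1/n$, and let $\varphi_i$ be
the corresponding test functions from the proof. The functions
$\psi_n=1-\prod_i(1-\varphi_i)$ take values in $[0,1]$, are supported in $G'$, and
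tend pointwise to $\mathbf 1_K$. Each first derivative satisfies
$|\partial\psi_n|\leq\sum_i|\partial\varphi_i|$, so \eqref{balance} and the second
inequality in \eqref{cylinder} give
$|\int\psi_n\,\rmd\mu|\leq C(M^2+M^3)/n$. By dominated convergence $\mu(K)=0$. The
Hahn decomposition and inner regularity then yield $|\mu|\ll\cH^s_\alpha$.
\end{remark}

\begin{remark}[The pressure when $r=\infty$]
Let $\Omega=\T^d$ and $r=\infty$, with no assumption on $p$ other than zero mean.
In this situation \cite[Remark 1.3]{DDI} gives $\eps[u]\ll\cH^{s-\gamma}_\alpha$
for all $\gamma>0$. One can take $\gamma=0$. Indeed, let $c(t)$ be the average of
$p(t)$ on $B_{2\delta}(x_0)$. Since $\Div u=0$, we may replace $p$ by $p-c$ in
\eqref{balance} and in the definition of $w$, as in \cite{LS}. Second-order Riesz
transforms map $L^\infty$ to $BMO$, and by the John--Nirenberg inequality the
$BMO$ norm controls the $L^{3/2}$ mean oscillation on balls
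\cite[Chapter IV]{Stein}. Therefore
\[
\|W(\tau)\|_{L^3(B_2)}\leq C\delta^{\alpha-1}\|u(t_0+\delta^\alpha\tau)\|_{L^\infty}.
\]
As $\alpha-1=\alpha/q$, the right-hand side is bounded in
$L^q(-2^\alpha,2^\alpha)$ uniformly over the cylinders considered. So is $W$ in
$L^3(\cC_2)$, and this is all that \eqref{cylinder} requires.
\end{remark}

\section{Dissipation regularity for Navier--Stokes by scaling}\label{s:ns}

We now allow a viscous term and an arbitrary $\alpha$. The resulting statement
contains Theorems 3.1 and 4.1 of \cite{DDI}.

\begin{theorem}\label{t:viscous}
Let $3\leq q,r\leq\infty$, $\alpha>0$ and $\nu\geq0$. Let $w,\mu$ be as in Theorem
\ref{t:general}, with $\nu w^2|\Delta\varphi|$ added to the integrand on the right
of \eqref{ineq}. Set
\[
\kappa=\alpha-1-\frac dr-\frac\alpha q,\qquad
\sigma=d+2-2\alpha+\min\{2\kappa,\ 3\kappa,\ 2\kappa+\alpha-2\},
\]
omitting the last entry if $\nu=0$, and suppose that $\sigma\geq0$. Then
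$\mu\ll\cH^\sigma_\alpha$. If $q<\infty$, then $\mu(A)=0$ even when
$\cH^\sigma_\alpha(A)$ is merely finite.
\end{theorem}

Theorem \ref{t:ns} follows by taking $\alpha=2$, $w=(|u|^2+|p|)^{1/2}$ and
$\mu=D[u]+\nu|\nabla u|^2\geq D[u]$ in \eqref{nsbalance}. Then
$\kappa=1-\frac dr-\frac2q\leq0$, so $\sigma=d-2+3\kappa=s$. The dimension bound
is deduced as for Theorem \ref{t:euler}.

\begin{proof}[Proof of Theorem \ref{t:viscous}]
Keep the notation of the proof of Theorem \ref{t:general}. For small $\eta\leq1$,
let $m_\eta\leq M$ be the supremum of $\|w\|_{L^qL^r(\cC_{2\delta}(x_0,t_0))}$ over
the cylinders $\cC_\delta(x_0,t_0)$ that meet $K$ and have $\delta\leq\eta$. Now
\eqref{invariance} reads $\|W\|_{L^3(\cC_2)}\leq C\delta^\kappa m_\eta$. In the
change of variables, the viscous term carries an extra factor $\delta^{\alpha-2}$
relative to the other two. Thus
\[
\mu(\cC_\delta(x_0,t_0))\leq C\delta^{d+2-2\alpha}
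\left[(1+\nu\delta^{\alpha-2})\delta^{2\kappa}m_\eta^2+\delta^{3\kappa}m_\eta^3\right]
\leq C(1+\nu)(m_\eta^2+m_\eta^3)\,\delta^\sigma .
\]
Summing over covers, for every $A\subset G$ with $\cH^\sigma_\alpha(A)<\infty$ we get
\[
\mu(A\cap K)\leq C(1+\nu)(m_\eta^2+m_\eta^3)\,\cH^\sigma_\alpha(A),
\]
which proves the first claim. If $q<\infty$, then $m_\eta\to0$ as $\eta\to0$,
because $t\mapsto\|(w\mathbf 1_{G'})(t)\|_{L^r}^q$ is integrable. This proves the
second.
\end{proof}

\end{document}
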